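\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sharp Regularizing Effect in the CCF Equation]{Sharp Regularizing Effect of the Forward Cascade in the C\'ordoba--C\'ordoba--Fontelos Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheskidov and Zaya conjectured that the forward cascade gives positive solutions of the inviscid dyadic model Onsager's regularity at all positive times. We prove an effect of this kind, with the sharp exponent, for a nonlocal partial differential equation, $\theta_t=(H\theta)\theta_x-\kappa\Lambda^\gamma\theta$. The cone of nonnegative superpositions of Poisson kernels turns out to be invariant, and in it the $C^{1/2}$ bound predicted by Silvestre and Vicol holds uniformly in $\kappa\ge0$. Consequently smooth data of any size in the cone give global smooth solutions throughout the supercritical range $\frac12\le\gamma<1$, and the threshold $\frac12$ is sharp. Without dissipation, every datum in the cone has a unique global continuation in the cone, which dissipates anomalously and is $C^{1/2}$ at all positive times.
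\end{abstract}

\maketitle

\section{Introduction}
The C\'ordoba--C\'ordoba--Fontelos equation \cite{BLM,CCF} is
\begin{equation}\label{eq:ccf}
\theta_t=v\,\theta_x-\kappa\Lambda^\gamma\theta,\qquad
v=H\theta=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{\theta(y)}{x-y}\,dy,
\end{equation}
where $x\in\R$, $\Lambda=(-\partial_x^2)^{1/2}$, $\kappa\ge0$ and $0<\gamma<1$. It is a one-dimensional model of the surface quasi-geostrophic equation and of vortex sheets. The maximum principle controls $\|\theta\|_\infty$, and for $\gamma<1$ this bound is supercritical, as the energy is for the three-dimensional Navier--Stokes equations. One can then ask whether the nonlinear term itself supplies the missing regularity.

For quasilinear scalar equations such an effect is known, see Tadmor and Tao \cite{TT}. Cheskidov and Zaya \cite{CZ} suggested that in fluid equations it may come from the forward cascade, and tested the idea on the dyadic model
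\[
\tfrac{d}{dt}a_j=\lambda_{j-1}^{5/2}a_{j-1}^2-\lambda_j^{5/2}a_ja_{j+1},\qquad\lambda_j=2^j.
\]
Improving on Barbato and Morandin \cite{BM}, they bounded $\lambda_j^{3/5}a_j(t)$ for positive solutions and $t>0$, and conjectured the same with Onsager's exponent $\frac56$. For the viscous dyadic model, supercritical regularity of positive solutions was proved by Barbato, Morandin and Romito \cite{BMR}. For shell ratios that are not too small, Zhang \cite{Z} has extended it down to the blow-up threshold of Cheskidov \cite{C}. These proofs rely on each mode interacting only with its two neighbors.

In \eqref{eq:ccf} all frequencies interact. For even $\theta$, $\kappa=0$ and $\xi>0$,
\[
2\pi\,\partial_t\hat\theta(\xi)=\frac\xi2\int_0^\xi\hat\theta(\eta)\hat\theta(\xi-\eta)\,d\eta-\int_0^\infty(\xi+2\eta)\hat\theta(\eta)\hat\theta(\xi+\eta)\,d\eta,
\]
so there is again a gain from lower frequencies and a loss to higher ones. The state of constant flux is the cusp $-|x|^{1/2}-t/2$, and the analogue of Onsager's regularity is $C^{1/2}$. Silvestre and Vicol \cite{SV}, pointing to \cite{CZ}, conjectured that vanishing viscosity solutions obey a decaying $C^{1/2}$ bound, at least for a suitable class of data. They proved such a bound for even monotone solutions of the stationary problem with bounded forcing. They expected the conjectured bound to persist under fractional dissipation and to give global regularity for $\gamma\ge\frac12$.

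For $\kappa>0$, smooth solutions are global if $\gamma\ge1$ \cite{CCF,Dong} and can blow up if $\gamma<\frac12$ \cite{LR,K,SV}. The range $\frac12\le\gamma<1$ was posed as an open problem by Kiselev \cite{K}. The published regularity results there concern small data \cite{Dong}, large times \cite{Do1}, values of $\gamma$ close to $1$ depending on the size of the datum \cite{FM}, or a discrete model \cite{Do2}. Some restriction on the data appears to be necessary. An unstable self-similar singularity with H\"older exponent near $0.38$ has been computed \cite{EF,W}. It indicates blow-up for $\gamma$ up to about $0.62$, and a proof is announced in \cite{W}.

We find a class of data that plays the role of the positive solutions of the dyadic model, and prove the conjectured picture in it. Let $\cP$ be the cone of functions
\begin{equation}\label{eq:cone}
\theta(x)=\int_0^\infty\frac{a}{a^2+x^2}\,\mu(da),\qquad\theta(0)=\int_0^\infty\frac{\mu(da)}{a}<\infty,
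\end{equation}
where $\mu$ is a nonnegative measure on $(0,\infty)$. These are the bounded Stieltjes functions of $x^2$ that vanish at infinity. They are even and decrease in $|x|$, and $\hat\theta(\xi)=\pi\int e^{-a|\xi|}\mu(da)$. The measure assigns an arbitrary nonnegative amplitude to each length scale $a$. The simplest example is $N/(1+x^2)$ with $N>0$.

We write $T^*$ for the lifespan of the $H^3$ solution with datum $\theta_0$. The following theorems are proved in Section 4.

\begin{thm}\label{thm:A}
Let $\kappa\ge0$, $0<\gamma<1$ and $\theta_0\in\cP\cap H^3$. For $0<t<T^*$ we have $\theta(t)\in\cP$ and
\begin{equation}\label{eq:main}
[\theta(t)]_{C^{1/2}}+\sup_{x\ne0}|x|^{1/2}|\theta_x(x,t)|\le C\Big(\frac{\|\theta_0\|_\infty}{t}\Big)^{1/2},
\end{equation}
where $C$ is an absolute constant.
\end{thm}

\begin{thm}\label{thm:B}
Let $\kappa>0$.
\begin{enumerate}
\item[(i)] If $\frac12\le\gamma<1$, then $T^*=\infty$ for every $\theta_0\in\cP\cap H^3$, and more generally for every datum in an open subset of $H^3$ containing $\cP\cap H^3$.
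\item[(ii)] If $0<\gamma<\frac12$ and $0\ne\theta_0\in\cP\cap H^3$, then the solution with datum $N\theta_0$ blows up in finite time for all large $N$.
\end{enumerate}
\end{thm}

Part (ii) is the known mechanism of \cite{LR,K,SV}. It is included to show that (i) is sharp within $\cP$.

For $\kappa=0$, a \emph{Stieltjes solution} is a function $\theta(t)\in\cP$, continuous in $t$ in the uniform norm, that satisfies $\theta_t=v\theta_x$ at every $x\neq0$. Nothing beyond continuity is assumed at $x=0$.

\begin{thm}\label{thm:C}
Every $\theta_0\in\cP$ is the datum of exactly one Stieltjes solution on $[0,\infty)$, and this solution satisfies \eqref{eq:main} for all $t>0$. If $\theta_0\in H^3$ and $\frac12\le\gamma<1$, it is the limit of the solutions of \eqref{eq:ccf} as $\kappa\to0$, uniformly on $\R\times[0,T]$ for every $T$.

Moreover $\|\theta(t)\|_\infty\to0$ as $t\to\infty$. If $\theta_0\ne0$, then every half-line $[T,\infty)$ contains a set of times of positive measure at which
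\[
\limsup_{x\to0}\frac{\theta(0,t)-\theta(x,t)}{|x|^{1/2}}>0.
\]
In particular the exponent $\frac12$ cannot be increased.
\end{thm}

The proofs work with the measure $\mu$, which describes the singularities of $\theta$ on the imaginary axis. Complex singularities of such models have been tracked before, see \cite{BLM,LSS}. We use the fact that a nonnegative $\mu$ solves a degenerate parabolic equation, even when $\kappa=0$. The cusp corresponds to $\mu=K\sqrt a$. The quantity $\mu/\sqrt a$ narrowly fails to satisfy a maximum principle, because a scale drains too slowly when much smaller scales are empty. The same obstacle is met in the dyadic model by the invariant regions of \cite{BMR,BM}. Here we show that the supremum over $a$ of
\[
\frac1{\sqrt a}\Big(\mu(a)-\frac1{4a}\int_0^a\mu(b)\,db\Big)
\]
does not increase under either the nonlinear term or the dissipation.

\begin{remark}
In the language of cascades, Theorem \ref{thm:mu} below gives the spectrum bound $\hat\theta(\xi,t)\le C(\|\theta_0\|_\infty/t)^{1/2}|\xi|^{-3/2}$ and the flux bound $|v\theta_x|\le C\|\theta_0\|_\infty/t$. We make no claim about arbitrary data. Our vanishing viscosity limit uses $\Lambda^\gamma$ rather than the Laplacian of \cite{SV}, whose heat flow does not preserve $\cP$.
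\end{remark}

\section{Conservation of the Maximum and the Onsager Exponent}
We use the standard local theory given by the energy method (cf.\ \cite{CCF,Dong}). For $\kappa\ge0$ and $\theta_0\in H^3$ there is a unique maximal solution in $C([0,T^*);H^3)$. It depends continuously on $\theta_0$, and
\begin{equation}\label{eq:energy}
\tfrac{d}{dt}\|\theta\|_{H^m}\le C_m\big(\|\theta_x\|_\infty+\|\Lambda\theta\|_\infty\big)\|\theta\|_{H^m},\qquad m=3,4,\dots
\end{equation}
Thus higher regularity persists up to $T^*$, and $T^*=\infty$ if the factor in parentheses stays bounded. Uniqueness holds in $L^\infty_tH^3_x$, by an $L^2$ estimate of the difference.

Let $\Omega=\{\Re x>0\}$ and $\Omega_+=\Omega\cap\{\Im x\ge0\}$. Let $\theta\in\cP$ with $\theta(0)\le A$. Formula \eqref{eq:cone} extends $\theta$ holomorphically from $(0,\infty)$ to $\Omega$, and likewise
\[
v(x)=\int_0^\infty\frac{x}{a^2+x^2}\,\mu(da),\qquad G(x):=v(x)-i\theta(x)=\int_0^\infty\frac{\mu(da)}{x+ia}.
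\]
The following inequalities are read off from the kernels:
\begin{align}
&0\le-x\theta_x\le v\le A/2,\quad -x\theta_x\le2(\theta(0)-\theta(x)) &&\text{for }x>0,\label{eq:real}\\
&\Re v\ge0,\quad|v|\le A|x|/\Re x&&\text{in }\Omega,\label{eq:v}\\
&\Im\theta\le0,\quad|G|\le A,\quad0\le\Re G(x)\le v(\Re x)&&\text{in }\Omega_+.\label{eq:G}
\end{align}
If $\theta\ne0$, then $\Im\theta<0$ in the interior of $\Omega_+$.

Conversely, an even nonnegative $\theta\in C_0(\R)$ belongs to $\cP$ if it extends holomorphically from $(0,\infty)$ to $\Omega$ with $\Im\theta\le0$ in $\Omega_+$. This is the classical characterization of Stieltjes functions \cite[Chapter 7]{SSV}, applied to $\theta(\sqrt z)$. By Stieltjes inversion, $\mu$ is the vague limit of $-\frac2\pi\Im\theta(\xi+ia)\,da$ as $\xi\downarrow0$.

The cone is closed under uniform convergence. Indeed, if $\cP\ni\theta_n\to\theta$ uniformly, any weak limit of $\mu_n(da)/a$ on $[0,\infty]$ represents $\theta$ for $x\ne0$. It has no mass at $\infty$ because $\theta$ vanishes at infinity, and none at $0$ because $\theta$ is continuous. So $\theta\in\cP$ and $\mu_n/a\to\mu/a$ weakly as finite measures on $(0,\infty)$. In particular $\theta_n$ and $v_n$ converge locally uniformly in $\Omega$, and $v_n(x_n)\to0$ whenever $x_n\downarrow0$.

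\begin{thm}\label{thm:pos}
If $\kappa=0$ and $\theta_0\in\cP\cap H^3$, then $\theta(t)\in\cP$ for $t<T^*$.
\end{thm}
\begin{proof}
On a time interval depending only on $\|\theta_0\|_{H^3}$, the usual iteration $\theta^0(t)=\theta_0$, $\theta^{n+1}_t=v^n\theta^{n+1}_x$, $\theta^{n+1}(0)=\theta_0$ is bounded in $H^3$ and converges in $L^2$, hence uniformly. Suppose $\theta^n(t)\in\cP$ on this interval. By \eqref{eq:v}, the equation $\dot X=-v^n(X,s)$ can be solved backward from any $(x,t)$ with $x\in\Omega$ down to $s=0$, since $\Re X$ does not decrease in that direction. The resulting map $\Phi^n_t:\Omega\to\Omega$ is holomorphic. The axis $(0,\infty)$ is invariant, so $\Phi^n_t$ also preserves $\Omega_+$. Therefore $\theta^{n+1}(t)=\theta_0\circ\Phi_t^n$ satisfies the characterization above. We pass to the limit and repeat on consecutive intervals.
\end{proof}

Now let $\theta$ be any Stieltjes solution and $A=\theta_0(0)$. By \eqref{eq:real}, $\theta(0,t)\le A$. The equation, integrated in time, extends to $\Omega$ by analytic continuation. Let $X(\zeta,t)$ solve $\dot X=-v(X,t)$ with $X(\zeta,0)=\zeta\in\Omega$. Then $\theta(X,t)=\theta_0(\zeta)$. As above, every $(x,t)$ with $x\in\Omega$ is reached from a unique label $\zeta=\Phi_t(x)$. A trajectory starting in $\Omega_+$ stays there as long as it exists, and it satisfies
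\begin{equation}\label{eq:char}
\dot X=-i\theta_0(\zeta)-G(X,t),\qquad\Re\dot X=-|\Im\theta_0(\zeta)|-\Re G(X,t).
\end{equation}
Its speed is bounded, so it can end only by reaching the imaginary axis. The other trajectories are complex conjugates of these.

\begin{thm}\label{thm:uniq}
Two Stieltjes solutions on $[0,T]$ with the same datum coincide.
\end{thm}
\begin{proof}
Call them $\theta_1,\theta_2$. Let $h_j(\zeta,t)=\Re X_j(\zeta,t)$ while the trajectory exists. Set $h_j=0$ afterwards, and also when $\Re\zeta=0$. The function $h_j$ is continuous and nonincreasing in $t$, and $0\le h_j\le\Re\zeta$. On the relatively open set where it is positive, it is jointly continuous and harmonic in $\zeta$. These properties imply that $h_j$ is continuous on $\overline\Omega\times[0,T]$. By \eqref{eq:G} and \eqref{eq:char}, $|h_1-h_2|\le At$.

Fix $\eta>0$ and suppose that
\[
\Psi=h_1-h_2-\eta t-\eta\log|1+\zeta|
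\]
is positive somewhere. Then $\Psi$ attains a positive maximum at some time $t_*>0$. The maximizing points at that time form a compact subset of $\Omega$ on which $h_1>0$. Let $\zeta_*$ be a boundary point of this set. Then $h_2(\zeta_*,t_*)=0$, since otherwise $\Psi(\cdot,t_*)$ would be harmonic, hence constant, near $\zeta_*$. By \eqref{eq:G} and \eqref{eq:char}, for almost every $s<t_*$,
\[
\partial_s\Psi(\zeta_*,s)\le v_2(h_2(\zeta_*,s),s)-\eta.
\]
The right side tends to $-\eta$ as $s\uparrow t_*$, which contradicts maximality.

Thus $h_1\le h_2$, and by symmetry $h_1=h_2$. The real trajectories of the two solutions therefore agree, and so do the solutions.
\end{proof}

Smooth inviscid solutions conserve the maximum $\theta(0,t)$. The next theorem identifies $\frac12$ as the Onsager exponent for this conservation law, and shows that conservation must eventually fail. Part (ii) is a version of the barrier estimate in \cite{SV}.

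\begin{thm}\label{thm:ons}
Let $\theta$ be a Stieltjes solution.
\begin{enumerate}
\item[(i)] Suppose $\theta(0,t)-\theta(x,t)$ is at most $L|x|^{1/2}$ for $t\in[t_1,t_2]$, and is $o(|x|^{1/2})$ as $x\to0$ for almost every such $t$. Then $\theta(0,t_1)=\theta(0,t_2)$.
\item[(ii)] For all $r,t>0$ we have $\theta(0,t)\le\theta_0(r)+r/t$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) We have $\int_0^r\mu(da)/a\le2(\theta(0)-\theta(r))\le2L\sqrt r$. Summing over dyadic ranges of $a$ gives $v(x)\le CL\sqrt x$. By \eqref{eq:real}, the flux $v|\theta_x|$ is bounded and tends to $0$ as $x\downarrow0$ for almost every $t$. Now let $x\downarrow0$ in $\theta(x,t_1)-\theta(x,t_2)=\int_{t_1}^{t_2}v|\theta_x|\,dt$.

(ii) Along $x(s)=r(1-s/t)^2$, inequality \eqref{eq:real} gives
\[
\tfrac{d}{ds}\theta(x(s),s)\le-x\theta_x^2+\frac{2\sqrt{rx}}{t}|\theta_x|\le\frac r{t^2}.
\]
Integrate over $0<s<t$.
\end{proof}

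\section{The Splitting Approximation}
We treat the nonlinear term and the dissipation separately. For $\theta\in\cP$ put
\[
M(a)=\mu((0,a]),\qquad Q=Q[\mu]=\mu-\frac{M}{4a}=a^{1/4}\big(a^{-1/4}M\big)'.
\]
Note that $M(a)\le a\,\theta(0)$. Let $k\in C^2(0,\infty)$ be bounded with $|ak'|\le\frac14$. Define the barrier $\bar Q$ and the density $\bar\mu$ with $Q[\bar\mu]=\bar Q$ by
\begin{equation}\label{eq:bar}
\bar Q(a)=\tfrac56\sqrt a\,e^{k(a)},\qquad\bar\mu(a)=\bar Q(a)+\frac14\int_0^1s^{-1/4}\bar Q(as)\,ds.
\end{equation}
Let $\cP[k]$ be the set of $\theta\in\cP$ with $Q\le\bar Q$ in the sense of measures. It is closed under uniform convergence. Integrating $Q\le\bar Q$ gives $M\le\bar M:=\int_0^a\bar\mu$, so $\mu$ has a density and $\mu\le\bar\mu$. If $k=\log K$ is constant, then $\bar\mu=K\sqrt a$.

\begin{lem}\label{lem:diss}
For $\tau>0$, the operator $e^{-\tau\Lambda^\gamma}$ maps $\cP$ into $\cP$. If $\theta\in\cP[k]$, then the measure of $e^{-\tau\Lambda^\gamma}\theta$ satisfies
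\[
Q\le\bar Q\,\exp\Big(-\frac{\tau a^{-\gamma}}{\Gamma(1-\gamma)}\Big).
\]
\end{lem}
\begin{proof}
We have $e^{-\tau|\xi|^\gamma}=\mathbb E\,e^{-|\xi|S_\tau}$, where $S$ is the subordinator with L\'evy measure $\gamma s^{-1-\gamma}ds/\Gamma(1-\gamma)$ \cite{SSV}. So the new measure is the average of the right translates $\mu(\cdot-S_\tau)$, which proves the first claim.

Consider the translate by $s$. Its value of $aQ(a)$ is $0$ for $a<s$. For $a>s$ it is
\[
(a-s)Q(a-s)+s\mu(a-s)\le a\bar\mu(a-s)-\tfrac14\bar M(a-s).
\]
By \eqref{eq:bar}, $b^{-1/4}\bar\mu(b)$ is nondecreasing, that is, $b\bar\mu'\ge\bar\mu/4$. Hence the right side is nonincreasing in $s$, and so is at most $a\bar Q(a)$. Finally, $\mathbb P(S_\tau\le a)$ is at most the probability that no jump exceeds $a$ before time $\tau$, which is the stated exponential.
\end{proof}

Let $N_\tau$ be the inviscid flow and $D_\tau=e^{-\kappa\tau\Lambda^\gamma}$. The convergence of the splitting is standard (cf.\ \cite{HKK}).

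\begin{thm}\label{thm:split}
There is an absolute $c>0$ such that, for $\theta_0\in\cP\cap H^3$ and $t\|\theta_0\|_{H^3}\le c$, the functions $(D_{t/n}N_{t/n})^n\theta_0$ converge uniformly to the solution $\theta(t)$ of \eqref{eq:ccf}. Consequently $\theta(t)\in\cP$ for all $t<T^*$.
\end{thm}
\begin{proof}
The composition is the value at time $t$ of the solution of
\[
\partial_s\theta^n=2\chi_nv^n\theta^n_x-2(1-\chi_n)\kappa\Lambda^\gamma\theta^n,
\]
where $\chi_n(s)$ equals $1$ and $0$ alternately on intervals of length $t/(2n)$. By \eqref{eq:energy}, $\theta^n$ is bounded in $L^\infty(0,t;H^3)$, and so $\partial_s\theta^n$ is bounded in $L^\infty(0,t;H^2)$. Along a subsequence, $\theta^n$, $\theta_x^n$, $v^n$ and $\Lambda^\gamma\theta^n$ converge locally uniformly. Since $2\chi_n\rightharpoonup1$, the limit solves \eqref{eq:ccf}, and by uniqueness it is $\theta$. Each $\theta^n(t)$ is in $\cP$ by Theorem \ref{thm:pos} and Lemma \ref{lem:diss}. It is therefore nonnegative and decreasing in $|x|$, which makes the convergence uniform on $\R$. The last claim follows by iteration.
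\end{proof}

The advantage of the splitting is that, for the inviscid flow, $\mu$ is smooth wherever it is positive. Step 2 below is modeled on Biane's analysis of free convolution with the semicircle law \cite{Bi}. For functions $f$ on $(0,\infty)$ that are $C^2$ near $1$, define
\begin{gather*}
\cA f=\mathrm{f.p.}\!\int_0^\infty\frac{4bf(b)}{(1-b^2)^2}\,db,\qquad
\cV f=\mathrm{p.v.}\!\int_0^\infty\frac{f(b)}{1-b^2}\,db,\\
\cJ f=\int_0^1\!\!\int_0^\infty\frac{f(b)f(c)}{(b+c)^2}\,dc\,db,\qquad
\cI(f)=f(1)\cA f-\big(2f'(1)-\tfrac12f(1)\big)\cV f+\tfrac12\cJ f,
\end{gather*}
where f.p.\ is Hadamard's finite part.

\begin{lem}\label{lem:dens}
Let $\kappa=0$, let $\theta_0\in\cP$ have a nonzero density $\mu_0\in C_c^\infty(0,\infty)$, and let $T<T^*$. Then $\theta(t)$ has a density $\mu(a,t)$ that is bounded and continuous on $(0,\infty)\times[0,T]$ and vanishes for $a<\alpha$, for some $\alpha>0$. Near any point with $t>0$ and $\mu(a,t)>0$, the density is smooth in $a$, $Q$ is $C^1$ in $t$, and
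\begin{equation}\label{eq:Qt}
2a\,Q_t(a,t)=\cI(f),\qquad f(b)=\mu(ab,t).
\end{equation}
\end{lem}
\begin{proof}
The function $\theta_0$ is bounded and Lipschitz on $\Omega$. By \eqref{eq:char}, $|\Phi_t(x)-x|\le Ct$. Thus $\theta=\theta_0\circ\Phi_t$ is bounded in $\Omega$ and $|\theta(x,t)-\theta_0(x)|\le Ct$ there.

\medskip\noindent\textit{Step 1:} The measure stays away from the origin.

Let $L=\sup_{t\le T}\Lambda\theta(0,t)=\sup_{t\le T}\int a^{-2}\mu(da,t)$. Then $|G_x|\le L$ for $\Im x\ge0$, and $G(0,t)=-i\theta_0(0)$. Near $0$, the function $\theta_0$ is even, holomorphic and real on the imaginary axis. For small $\zeta\in\Omega_+$, \eqref{eq:char} therefore gives
\[
|\dot X|\le C|\zeta|^2+L|X|,\qquad|\Re\dot X|\le C|\zeta|\Re\zeta+L\Re X.
\]
By Gronwall's inequality there are $r,c>0$ such that trajectories with $|\zeta|\le r$ exist up to time $T$, with $|X|\ge c|\zeta|$ and $\Re X\ge c\Re\zeta$. On the connected set $\Omega\cap\{|x|<cr\}$ we then have $|\Phi_t|\ne r$. Hence $|\Phi_t|<r$ there, as this holds for small real $x$. It follows that $|\Im\theta(x,t)|\le C\Re x$ on this set, so $\mu=0$ for $a<\alpha:=cr$.

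\medskip\noindent\textit{Step 2:} Continuation across the imaginary axis.

Let $a,t>0$, and suppose that $|\Im\theta(x_n,t_n)|\ge c>0$ along a sequence $(x_n,t_n)\to(ia,t)$ with $x_n\in\Omega$. The labels $\zeta_n=\Phi_{t_n}(x_n)$ are bounded, and $\Re\zeta_n\ge ct_n$ by \eqref{eq:char}. A subsequence converges to a point $\zeta_*$ in the interior of $\Omega_+$.

By Step 1, $G$ is holomorphic, bounded and Lipschitz in $\{\Im x>-\alpha/2\}$. For $\zeta$ in the interior of $\Omega_+$, let $Y(\zeta,s)$ solve
\[
\dot Y=-i\theta_0(\zeta)-G(Y,s),\qquad Y(\zeta,0)=\zeta,
\]
in this half-plane. Whenever $\Re Y=0$ we have $\Re\dot Y=\Im\theta_0(\zeta)<0$. Hence $\Re Y(\zeta,s)\ge0$ implies that $Y=X$ at all times before $s$. In particular $Y(\cdot,s)$ is injective on $\{\Re Y(\cdot,s)>0\}$. The trajectory of $\zeta_*$ is a limit of trajectories in $\Omega_+$. So $Y$ is defined near $(\zeta_*,t)$, is holomorphic in $\zeta$ and $C^1$ in $s$, and $Y(\zeta_*,t)=ia$.

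We claim that $Y(\cdot,t)$ is not constant near $\zeta_*$. Let $U$ be the open set of interior points of $\Omega_+$ near which $Y(\cdot,t)$ is defined and identically $ia$. Trajectories from $U$ stay in $\overline{\Omega_+}$ up to time $t$, so $Y(\cdot,t)$ is defined near each interior limit point of $U$. By the identity theorem, $U$ is relatively closed. It is bounded because $|Y-\zeta|\le Ct$. Hence it is empty, as claimed.

If $Y_\zeta(\zeta_*,t)$ were zero, points of $\Omega$ near $ia$ would have several preimages, contradicting injectivity. So $Y$ is locally invertible, and $\theta_0\circ Y^{-1}$ extends $\theta$ to a neighborhood of $(ia,t)$, holomorphically in $x$ and $C^1$ in time. At all other points $(ia,t)$ with $t>0$, the function $\Im\theta$ tends to $0$. This proves the continuity and smoothness of $\mu=-\frac2\pi\Im\theta(ia,t)$.

\medskip\noindent\textit{Step 3:} The equation.

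At a point where $\mu>0$, the Plemelj formulas give
\[
\theta(ia)=P(a)-\tfrac{i\pi}2\mu(a),\qquad v(ia)=\tfrac\pi2\mu(a)-i\cV f,\qquad P(a)=\mathrm{p.v.}\!\int_0^\infty\frac{b\mu(b)}{b^2-a^2}\,db,
\]
and $2aP'(a)=\cA f$. The imaginary part of $\theta_t=v\theta_x$ is then
\begin{equation}\label{eq:mut}
a\mu_t=\tfrac12f(1)\cA f-f'(1)\cV f.
\end{equation}
Next, $M(a)=\frac2\pi\Re\int_0^{ia}\theta\,dx$ along a path in $\Omega$ that leaves $0$ along the real axis. Differentiate in $t$, write $v=i\theta+G$, and integrate by parts:
\[
M_t=\frac2\pi\Re\Big[\tfrac i2\theta^2+G\theta\Big]_0^{ia}-\frac2\pi\Re\int_0^{ia}G_x\theta\,dx.
\]
The bracket is imaginary at $0$, and $G(ia)=-i(P+\cV f)$. In the last integral we move the path to the imaginary axis, where $G_x(ib)=\int\mu(c)(b+c)^{-2}dc$. This gives $M_t=-f(1)\cV f-\cJ f$. Together with \eqref{eq:mut}, it yields \eqref{eq:Qt}.
\end{proof}

\section{Regularity}
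The heart of the argument is the sign of $\cI$ at a point of contact with the barrier $\frac56\sqrt b$. For the endpoint $\gamma=\frac12$ we also allow a small perturbation $r$ of the barrier, measured by
\[
\|r\|=\|r\|_{C^2[1/2,2]}+\sup_{0<b\le1}b^{-1/4}|r(b)|+\int_1^\infty b^{-2}|r(b)|\,db.
\]

\begin{lem}\label{lem:key}
There are absolute constants $\eps_0,c,C>0$ with the following property. Let $f\ge0$ be bounded and continuous on $(0,\infty)$ and smooth near $1$. Let $r\in C^2(0,\infty)$ with $\|r\|\le\eps_0$, and suppose that
\[
Q[f](b)\le\tfrac56\sqrt b+r(b)\quad\text{for all }b>0,\text{ with equality at }b=1.
\]
Then $\cI(f)\le C\|r\|$. If $r=0$ and $\int_0^\infty f(b)\,db/b\le B$, then $\cI(f)\le-c/B$.
\end{lem}
\begin{proof}
Put $\eps=\|r\|$. All implied constants are absolute.

\medskip\noindent\textit{Step 1:} The deficit.

Let $\bar f=\sqrt b+\rho$, where $\rho=r+\frac14b^{-3/4}\int_0^bs^{-1/4}r(s)\,ds$. Then $Q[\bar f]=\frac56\sqrt b+r$ and $\|\rho\|=O(\eps)$. Define
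\[
E(b)=b^{-1/4}\int_0^b(\bar f-f),\qquad\delta=E(1).
\]
We have $E(0+)=0$ and $E'=b^{-1/4}(Q[\bar f]-Q[f])\ge0$, so $f\le\bar f$. The contact at $1$ gives $E'=O((b-1)^2)$ and $E-\delta=O(|b-1|^3)$ near $1$ (with constants that here depend on $f$). Since $f\ge0$,
\begin{equation}\label{eq:E}
0\le E(b)\le\tfrac23b^{5/4}+O(\eps)\quad(b\le1),\qquad\int_0^1f=\tfrac23-\delta+O(\eps).
\end{equation}
We decompose
\begin{equation}\label{eq:dec}
f=\bar f-\tfrac\delta4b^{-3/4}-\big(b^{1/4}(E-\delta)\big)'.
\end{equation}
In particular,
\[
m:=f(1)=1-\tfrac\delta4+O(\eps),\qquad n:=2f'(1)-\tfrac12f(1)=\tfrac{1+\delta}2+O(\eps).
\]

\medskip\noindent\textit{Step 2:} The three terms of $\cI$.

The formula $\mathrm{p.v.}\int_0^\infty s^{z-1}(1-s)^{-1}ds=\pi\cot\pi z$ gives, for $0<|p|<1$,
\[
\cV b^p=-\frac\pi2\tan\frac{\pi p}2,\qquad\cA b^p=-\pi p\cot\frac{\pi p}2.
\]
We use this with $p=\frac12$ and $p=-\frac34$, and integrate the last term of \eqref{eq:dec} by parts. There are no boundary terms, and we obtain
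\begin{align*}
\cA f&=-\frac\pi2+\frac{3\pi}{16}(\sqrt2-1)\delta-\int_0^\infty b^{1/4}|E-\delta|\frac{4+12b^2}{|1-b^2|^3}\,db+O(\eps),\\
\cV f&=-\frac\pi2-\frac\pi8(\sqrt2+1)\delta+\int_0^\infty b^{1/4}(E-\delta)\frac{2b}{(1-b^2)^2}\,db+O(\eps).
\end{align*}
Therefore
\[
m\cA f-n\cV f=-\frac\pi4+\frac\pi4(1+\sqrt2)\delta+\frac\pi{64}(7+\sqrt2)\delta^2-\int_0^\infty w|E-\delta|\,db+O(\eps),
\]
where
\[
w(b)=b^{1/4}\,\frac{m(4+12b^2)-2nb(1-b^2)}{|1-b^2|^3}.
\]
Next, $\bar f-f$ is nonnegative and has integral $\delta$ over $(0,1)$. So for $b\le1$,
\[
\int_0^\infty\frac{f(c)\,dc}{(b+c)^2}\le\int_0^\infty\frac{\bar f(c)\,dc}{(b+c)^2}-\frac\delta4=\frac{\pi}{2\sqrt b}-\frac\delta4+O(\eps b^{-3/4}).
\]
Also $\int_0^1b^{-1/2}f=1-\delta-\frac12\int_0^1b^{-5/4}E+O(\eps)$. With \eqref{eq:E}, this gives
\[
\tfrac12\cJ f\le\frac\pi4(1-\delta)-\frac\pi8\int_0^1b^{-5/4}E\,db-\frac\delta8\Big(\frac23-\delta\Big)+O(\eps).
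\]
We add the two estimates. Since $\frac{\pi\sqrt2}4-\frac1{12}<1.028$ and $\frac{\pi(7+\sqrt2)}{64}+\frac18<0.54$,
\begin{equation}\label{eq:I}
\cI(f)\le1.028\,\delta+0.54\,\delta^2-W-\int_1^\infty w(E-\delta)\,db+O(\eps),
\end{equation}
where
\[
W=\int_0^1\Big(\frac\pi8b^{-5/4}E+w\,(\delta-E)\Big)db.
\]

\medskip\noindent\textit{Step 3:} A lower bound for $W$.

By \eqref{eq:E}, $m\ge\frac56-O(\eps)$ and $n\le\frac56+O(\eps)$. For $0<b<1$ we have $4-2b+12b^2\ge3.9$, and so
\[
\frac{4-2b+12b^2}{(1-b^2)^3}\ge(4-2b+12b^2)(1+3b^2)\ge4-2b+23.7b^2\ge3.9+13.7b^2.
\]
Hence $w\ge(1-O(\eps))\big(\frac{13}4b^{1/4}+11.4\,b^{9/4}\big)$ on $(0,1)$.

The first part of this bound is combined with the first term of $W$. As $0\le E\le\delta$ on $(0,1)$, together they contribute at least $1-O(\eps)$ times
\[
\delta\int_0^1\min\Big(\frac\pi8b^{-5/4},\frac{13}4b^{1/4}\Big)db=\delta\Big(\frac{3\pi}5\Big(\frac{26}\pi\Big)^{1/6}-\frac\pi2\Big)\ge1.109\,\delta.
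\]
For the second part, let $s=\min(1,\frac32\delta)=\frac32\delta+O(\eps)$. By \eqref{eq:E},
\[
11.4\int_0^1b^{9/4}(\delta-E)\,db\ge11.4\int_0^{s^{4/5}}b^{9/4}\cdot\tfrac23(s-b^{5/4})\,db-O(\eps)=\frac{114}{117}\,\delta s^{13/5}-O(\eps).
\]
Thus $W\ge\delta(1.109+0.97s^{13/5})-O(\eps)$, while $0.54\delta^2=0.36s\delta+O(\eps)$.

The function $0.36s-0.97s^{13/5}$ is largest at $s_0=(0.36/2.522)^{5/8}<0.3$. Its value there is $\frac8{13}\cdot0.36s_0<0.067$. Since $1.109-1.028-0.067>0.01$, inequality \eqref{eq:I} becomes
\begin{equation}\label{eq:I2}
\cI(f)\le-\frac\delta{100}-\int_1^\infty w(E-\delta)\,db+O(\eps).
\end{equation}
On $(1,\infty)$ we have $w>0$ and $E\ge\delta$. This proves the first claim.

\medskip\noindent\textit{Step 4:} The gain when $r=0$.

Now $n\ge\frac12$, so $w\ge b^{-11/4}$ for $b>1$, and \eqref{eq:I2} gives $\cI(f)\le-\frac1{100}\int_1^\infty b^{-11/4}E$. Since $\int_0^bf\le Bb$, we have $b^{1/4}E\ge\frac23b^{3/2}-Bb\ge\frac13b^{3/2}$ for $b\ge9B^2$. Therefore
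\[
\cI(f)\le-\frac1{150\max(1,3B)}.
\]
This suffices unless $B$ is small. In that case we use $\delta\ge\frac23-B$ and $E\le\frac23b$, which give $\delta-E\ge\frac13(1-b)$ for $b\le1-3B$. As $w\ge c(1-b)^{-3}$ on $(\frac12,1)$, inequality \eqref{eq:I} yields
\[
\cI(f)\le1-\frac c3\int_{1/2}^{1-3B}\frac{db}{(1-b)^2}.
\]
For $B$ below an absolute constant, this is at most $-c'/B$.
\end{proof}

\begin{thm}\label{thm:comp}
There are absolute constants $c_0,C_0>0$ and $\eta_0\in(0,\frac18]$ with the following property. Let $\kappa=0$, $\theta_0\in\cP\cap H^3$, $\theta_0(0)\le A$ and $T<T^*$. Let $k(a,t)$ be smooth and bounded on $(0,\infty)\times[0,T]$, and assume one of the following:
\begin{enumerate}
\item[(a)] $k$ is independent of $a$, and $k_t\ge-c_0e^{2k}/A$;
\item[(b)] for some $\eta\in(0,\eta_0]$ and some function $\ell(t)>0$,
\[
|ak_a|+|a^2k_{aa}|\le\frac{\eta a}{a+\ell},\qquad k_t\ge\frac{C_0\eta\,e^k}{\sqrt{a+\ell}}.
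\]
\end{enumerate}
If $\theta_0\in\cP[k(\cdot,0)]$, then $\theta(t)\in\cP[k(\cdot,t)]$ for $t\le T$.
\end{thm}
\begin{proof}
Fix $\sigma\in(0,1]$. Suppose first that $0\neq\mu_0\in C_c^\infty(0,\infty)$, and assume only $\theta_0\in\cP[k(\cdot,0)+\sigma/2]$. We show that $Q<\frac56\sqrt a\,e^{k+\sigma}$ on $[0,T]$.

By Lemma \ref{lem:dens}, $Q$ is continuous, bounded, and zero for small $a$. If the inequality fails, there is therefore a first time $t>0$ and a point $a$ at which equality holds. Put $K=e^{k(a,t)+\sigma}$ and $f(b)=\mu(ab,t)/(K\sqrt a)$. At this point $\mu\ge Q>0$, so \eqref{eq:Qt} applies and gives
\begin{equation}\label{eq:contact}
\tfrac53\sqrt a\,Kk_t\le2Q_t=K^2\cI(f).
\end{equation}
The function $f$ satisfies the contact hypothesis of Lemma \ref{lem:key} with
\[
r(b)=\tfrac56\sqrt b\,\big(e^{k(ab,t)-k(a,t)}-1\big).
\]

In case (a), $r=0$ and we may take $B=A/(K\sqrt a)$. Then \eqref{eq:contact} gives $k_t\le-\frac35cK^2/A$. This is a contradiction if $c_0=c/2$.

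In case (b), let $\lambda=a/(a+\ell)$. Then $|k(ab,t)-k(a,t)|\le\eta|\log(1-\lambda+\lambda b)|$. For $b\le1$ this is at most $\eta\lambda|\log b|$, so $|r|\le C\eta\lambda b^{1/4}$. For $b\ge1$ we get $|r|\le C\eta\sqrt b\min(\lambda b,(\lambda b)^{1/4})$. Also $\|r\|_{C^2[1/2,2]}\le C\eta\lambda$. Altogether $\|r\|\le C\eta\sqrt\lambda$, which is at most $\eps_0$ if $\eta_0$ is small. Now \eqref{eq:contact} gives $k_t\le C'\eta e^k(a+\ell)^{-1/2}$. This is a contradiction if $C_0>C'$.

For general $\theta_0\in\cP[k(\cdot,0)]\cap H^3$, restrict $\mu_0$ to $[\alpha,1/\alpha]$. Outside this interval the new $Q$ is nonpositive. Inside it, $Q$ increases by
\[
\frac{M(\alpha)}{4a}\le\frac{\alpha^2\Lambda\theta_0(0)}{4a}\le\tfrac14\Lambda\theta_0(0)\sqrt\alpha\,\sqrt a.
\]
Next average the dilates $\theta(sx)$ of the resulting datum against a smooth probability density concentrated near $s=1$. This commutes with $Q$ and produces a density in $C_c^\infty(0,\infty)$. In this way we obtain data in $\cP[k(\cdot,0)+\sigma/2]$, bounded by $A$, that converge to $\theta_0$ in $H^3$. By continuous dependence, $\theta(t)\in\cP[k(\cdot,t)+\sigma]$. Finally let $\sigma\to0$.
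\end{proof}

We can now bound the measure uniformly in the viscosity.

\begin{thm}\label{thm:mu}
Let $\kappa\ge0$, $0<\gamma<1$, $\theta_0\in\cP\cap H^3$ and $A=\theta_0(0)>0$. For $0<t<T^*$ we have $\theta(t)\in\cP[\log K(t)]$, where $K(t)=(A/(2c_0t))^{1/2}$. In particular,
\[
\mu(a,t)\le K(t)\sqrt a.
\]
\end{thm}
\begin{proof}
Suppose first that $\theta_0\in\cP[\log K_0]$ for some $K_0$. The function
\[
k(t)=-\tfrac12\log\big(K_0^{-2}+2c_0t/A\big)
\]
satisfies condition (a) of Theorem \ref{thm:comp}. So an inviscid step of length $\tau$ in the splitting takes $\cP[k(s)]$ into $\cP[k(s+\tau)]$. A dissipative step preserves the latter set by Lemma \ref{lem:diss}. Neither step increases the maximum. Applying Theorem \ref{thm:split} on consecutive short intervals gives $\theta(t)\in\cP[k(t)]\subset\cP[\log K(t)]$.

The conclusion does not involve $K_0$. It therefore extends to all $\theta_0\in\cP\cap H^3$, by approximating with densities in $C_c^\infty$ as in the previous proof.
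\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Theorem \ref{thm:mu},
\[
|\theta_x(x,t)|\le K(t)\int_0^\infty\frac{2|x|a^{3/2}}{(a^2+x^2)^2}\,da=CK(t)|x|^{-1/2}.
\]
Integrating in $x$ gives the H\"older bound.
\end{proof}

When $\gamma=\frac12$, this bound is critical for the dissipation and is not small. The next theorem improves it by a small power.

\begin{thm}\label{thm:end}
Let $\gamma=\frac12$, $\kappa>0$ and $\theta_0\in\cP[\log K]\cap H^3$. There is $\beta\in(0,\frac18)$, depending only on $K$ and $\kappa$, such that
\[
\mu(a,t)\le K\sqrt a\,(a/t^2)^\beta,\qquad0<t<T^*.
\]
\end{thm}
\begin{proof}
Choose $\beta>0$ with $3\beta\le\eta_0$ and $2\beta+6C_0K\beta\le\kappa/2$. Fix $T<T^*$ and $T'>T$, and set
\[
\ell(t)=(T'-t)^2,\qquad k(a,t)=\log K+\beta\log\frac{a+\ell(t)}{a+\ell(0)}.
\]
Then $k(\cdot,0)=\log K$, $e^k\le K$, and
\[
|ak_a|+|a^2k_{aa}|\le\frac{2\beta a}{a+\ell},\qquad k_t=-\frac{2\beta\sqrt\ell}{a+\ell}\ge-\frac{2\beta}{\sqrt{a+\ell}}.
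\]
On a splitting step $[s,s+\tau]\subset[0,T]$ we use the corrected function
\[
\tilde k(a,t)=k(a,t)+\frac{\kappa(t-s)}{2\sqrt{a+\ell(t)}}.
\]
Since $\ell\ge(T'-T)^2$ and $\ell$ decreases, for all small $\tau$ we have
\[
e^{\tilde k}\le2K,\qquad|a\tilde k_a|+|a^2\tilde k_{aa}|\le\frac{3\beta a}{a+\ell},\qquad\tilde k_t\ge\frac{\kappa/2-2\beta}{\sqrt{a+\ell}}.
\]
So $\tilde k$ satisfies condition (b) with $\eta=3\beta$, and the inviscid step takes $\cP[k(\cdot,s)]$ into $\cP[\tilde k(\cdot,s+\tau)]$. By Lemma \ref{lem:diss}, the dissipative step multiplies the barrier by $\exp(-\kappa\tau/\sqrt{\pi a})$. As $\sqrt\pi<2$, this removes the correction, and the result lies in $\cP[k(\cdot,s+\tau)]$.

By Theorem \ref{thm:split}, $\theta(T)\in\cP[k(\cdot,T)]$. Letting $T'\downarrow T$ gives $Q\le\frac56K\sqrt a\,(a/T^2)^\beta$. Integrating this as in \eqref{eq:bar} gives the bound for $\mu$.
\end{proof}

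\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\theta_0\in\cP\cap H^3$ and $A=\theta_0(0)$. Write $\omega=-\theta_x$, which is nonnegative for $x>0$. For $0<s<2$ put
\[
m_s(t)=\Lambda^s\theta(0,t)=\Gamma(1+s)\int_0^\infty a^{-1-s}\mu(da)=\frac{d_s}s\int_0^\infty\omega\,x^{-s}\,dx.
\]
Here $d_s>0$ is the constant in $\Lambda^sg(0)=d_s\int_0^\infty(g(0)-g(x))x^{-1-s}dx$ for even $g$. For $s\le1$, equation \eqref{eq:ccf} gives
\begin{equation}\label{eq:ms}
m_s'=d_s\int_0^\infty v\,\omega\,x^{-1-s}\,dx-\kappa m_{s+\gamma}.
\end{equation}

\medskip\noindent\textit{Step 1:} Global regularity in the cone.

Let $\gamma\ge\frac12$ and fix $t_0\in(0,T^*)$. There are $L<\infty$ and $p\in(1-\gamma,1)$ such that $\mu(a,t)\le La^p$ on $[t_0,T^*)$. For $\gamma>\frac12$ this is Theorem \ref{thm:mu} with $p=\frac12$. For $\gamma=\frac12$ it is Theorem \ref{thm:end}, applied from time $t_0/2$. Thus for every $R>0$,
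\[
m_1\le\frac{L}{1-p}R^{p-1}+R^\gamma m_{1+\gamma}.
\]
Choosing $R$ so that the first term equals $m_1/2$ gives $m_{1+\gamma}\ge c\,m_1^{1+\gamma/(1-p)}$. Since $v\le m_1x$, equation \eqref{eq:ms} yields
\[
m_1'\le m_1^2-c\kappa\,m_1^{1+\gamma/(1-p)}.
\]
The last exponent exceeds $2$, so $m_1$ is bounded on $[t_0,T^*)$. As $\hat\theta\ge0$, both $\|\theta_x\|_\infty$ and $\|\Lambda\theta\|_\infty$ are at most $m_1$. By \eqref{eq:energy}, $T^*=\infty$.

\medskip\noindent\textit{Step 2:} A neighborhood of the cone.

By Dong's theorem \cite{Dong}, data that are small in $H^{3/2-\gamma}$ give global solutions, smooth for $t>0$. The symmetry $\theta\mapsto\lambda^{\gamma-1}\theta(\lambda x,\lambda^\gamma t)$ preserves the $\dot H^{3/2-\gamma}$ norm and can make the $L^2$ norm small, so smallness of the homogeneous norm suffices.

For the solutions of Step 1 and $t\ge t_0$,
\[
0\le\hat\theta(\xi,t)\le C\min\big(K(t)|\xi|^{-3/2},\,m_1|\xi|^{-2}\big).
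\]
By dominated convergence, $\int_{|\xi|>R}|\xi|^{3-2\gamma}\hat\theta^2\to0$ as $t\to\infty$, for each $R>0$. The integral over $|\xi|\le R$ is at most $CR^{3-2\gamma}\|\theta_0\|_2^2$, because $\theta v\theta_x\le0$ makes the $L^2$ norm nonincreasing. Hence $\|\theta(t)\|_{\dot H^{3/2-\gamma}}\to0$. By continuous dependence, all solutions starting close enough to $\theta_0$ in $H^3$ also become small in this norm, and so are global. This proves (i).

\medskip\noindent\textit{Step 3:} Blow-up for $\gamma<\frac12$.

Fix $0<s<1-2\gamma$ and let $Z=\int_0^1\omega^2x^{-s}dx$. The Cauchy--Schwarz inequality and $\int_0^\infty\omega\le A$ give $m_s+m_{s+\gamma}\le C(\sqrt Z+A)$. Since $v\ge x\omega$, equation \eqref{eq:ms} gives
\[
m_s'\ge d_sZ-\kappa m_{s+\gamma}\ge c\,m_s^2-C(A+\kappa)^2.
\]
For the datum $\theta_0(\lambda x)$, the number $A$ is unchanged and $m_s(0)$ is multiplied by $\lambda^s$. Its solution therefore blows up for all large $\lambda$. By the scaling symmetry, so does the solution with datum $\lambda^{1-\gamma}\theta_0$.
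\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Uniqueness is Theorem \ref{thm:uniq}. For existence, let $A=\theta_0(0)$ and choose $\theta_0^n\in\cP\cap H^3$, bounded by $A$, converging uniformly to $\theta_0$. For instance, restrict $\mu_0$ to $[1/n,n]$. Fix $\gamma\in[\frac12,1)$ and $0<\kappa_n\to0$, and let $\theta^n$ be the global solutions given by Theorem \ref{thm:B}.

Applying $\Lambda^\gamma$ to $a/(a^2+x^2)$ gives $\Gamma(1+\gamma)\Re(a-ix)^{-1-\gamma}$. This and \eqref{eq:real} show that
\[
|\Lambda^\gamma\theta^n|\le2A|x|^{-\gamma},\qquad|\theta^n_x|\le A|x|^{-1},\qquad|\theta^n_t|\le A^2|x|^{-1}+2\kappa_nA|x|^{-\gamma}.
\]
So on $\R\times[0,T]$ the sequence is equicontinuous away from $x=0$ and uniformly small for large $|x|$. Near $x=0$, Theorem \ref{thm:A} and monotonicity in $|x|$ give, for $|x|\le r$,
\[
0\le\theta^n(0,t)-\theta^n(x,t)\le\min\Big(C\sqrt{A|x|/t},\ \theta^n_0(0)-\theta^n_0(r)+C_rt\Big).
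\]
Since $r$ is arbitrary, the left side tends to $0$ as $x\to0$, uniformly in $n$ and $t$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly on $\R\times[0,T]$ for every $T$.

The limit takes values in $\cP$. For $x\ne0$, the functions $v^n$ and $\theta^n_x$ converge boundedly and $\kappa_n\Lambda^\gamma\theta^n\to0$. Hence the limit is a Stieltjes solution, and it satisfies \eqref{eq:main}. If $\theta_0\in H^3$, we may take $\theta_0^n=\theta_0$, and uniqueness gives convergence of the whole family as $\kappa\to0$.

Theorem \ref{thm:ons}(ii) shows that $\theta(0,t)\to0$. If $\theta_0\ne0$, then $\theta(0,t)\ge\theta_0(\Phi_t(1))>0$ for all $t$, so $\theta(0,t)$ is not constant on any half-line. The last assertion now follows from \eqref{eq:main} and Theorem \ref{thm:ons}(i).
\end{proof}

\end{document}
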